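\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{question}{Question}[section]

\title{Lattices with no bounded common fundamental domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kolountzakis proved in 1997 that lattices of equal volume in $\R^d$ have a measurable common fundamental domain if their duals have a direct sum. He later asked whether this domain can be bounded, and for two lattices Grepstad and Kolountzakis showed that it can. We answer the question in the negative by constructing, for every $d\ge4$, four lattices that satisfy his hypothesis and have no bounded measurable common fundamental domain. We also prove that no bounded measurable set tiles the plane with $\Z^2$ and with its rotations by $30^\circ$ and $60^\circ$. Thus three rotations suffice in the theorem of Croft and Beck on the Steinhaus problem, and three is the least possible number. In both results, every integer-valued common tiling function has an infinite second moment.
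\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Steinhaus tiling problem}
Steinhaus asked whether one set $E\subseteq\R^2$ can be a fundamental domain of $R_\theta\Z^2$ for all rotations $R_\theta$ at once \cite{Sie}. Jackson and Mauldin \cite{JM} constructed such a set, with no claim of measurability. Suppose instead that $E$ is measurable and that the tilings hold almost everywhere. Then $E$ is unbounded, by results of Croft \cite{Cro} and Beck \cite{Beck}, and Kolountzakis and Wolff \cite{KW} showed that $\int_E|x|^\alpha\,dx=\infty$ for $\alpha>46/27$. These proofs use infinitely many rotations. One of our aims is to show that finitely many already force $E$ to be unbounded.

\subsection{Lattices and tiling}
A lattice in $\R^d$ is a group $\Lambda=B\Z^d$ with $B\in\mathrm{GL}(d,\R)$. Its volume is $\vol(\Lambda)=|\det B|$, and its dual is $\Lambda^*=B^{-T}\Z^d$. A sum of subgroups $H_1+\cdots+H_N$ is direct if $h_1+\cdots+h_N=0$, with $h_j\in H_j$, forces every $h_j$ to be $0$. Recall that a subgroup $H\subseteq\R^d$ is dense if and only if no nonzero $\xi$ satisfies $\langle\xi,H\rangle\subseteq\Z$.

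A function $f\in L^1(\R^d)$ tiles with $\Lambda$ at level $k$ if
\[
\sum_{\lambda\in\Lambda}f(x-\lambda)=k\quad\text{for almost every }x.
\]
In that case $k=\int f/\vol(\Lambda)$, and $f$ also tiles with every lattice containing $\Lambda$. A measurable set $E$ is a fundamental domain of $\Lambda$ if $\mathbf 1_E$ tiles with $\Lambda$ at level $1$. By a \emph{common tiling function} of several lattices we mean a function $f\in L^1(\R^d)$ with $\int f\ne0$ that tiles with each of them.

\subsection{Common fundamental domains for finitely many lattices}
The basic existence result is due to Kolountzakis \cite[Theorem 2]{Kol97}: if $\Lambda_1,\ldots,\Lambda_N$ have the same volume and $\Lambda_1^*+\cdots+\Lambda_N^*$ is direct, then the lattices have a measurable common fundamental domain. His construction produces unbounded sets, and he posed the following problem \cite[Question 4]{Kol22}.

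\begin{question}\label{question}
Suppose that $\Lambda_1,\ldots,\Lambda_N\subseteq\R^d$ have volume $1$ and satisfy a genericity condition, such as the directness of $\Lambda_1^*+\cdots+\Lambda_N^*$. Do they have a bounded measurable common fundamental domain?
\end{question}

For $N=2$ no genericity is needed. Han and Wang \cite{HW} found a measurable common fundamental domain for any two lattices of equal volume, and Grepstad and Kolountzakis \cite{GK} found a bounded measurable one; see also Spyridakis \cite{Spy}. Loukaki and Spyridakis \cite{LS} asked what happens for three lattices, and settled the case in which their sum is discrete. In that case the only obstruction is a parity obstruction, first observed in \cite{Kol97}, and it excludes all common fundamental domains, bounded or not. To our knowledge, no family of lattices was known to have a measurable common fundamental domain but no bounded one.

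\subsection{Common tiling functions for finitely many lattices}
If $D_j$ is a fundamental parallelotope of $\Lambda_j$, then $\mathbf 1_{D_1}*\cdots*\mathbf 1_{D_N}$ is a nonnegative common tiling function with compact support. So a negative answer to Question \ref{question} has to use the fact that an indicator function takes integer values.

Lai \cite{Lai} recently constructed $N$ lattices of volume $1$, with pairwise trivial intersections, that have a common tiling function of the optimal support diameter $O(N^{1/d})$. We use two ideas from that paper. The first is that, in the plane, averaging along a lattice vector removes all of the dual lattice except one line \cite[Lemmas 2.5 and 3.1]{Lai}. Lai aligns the lattices so that the remaining lines can be removed together. The second is to pass to higher dimensions through block triangular bases with a generic shear \cite[Lemmas 2.1 and 2.6]{Lai}.

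\subsection{Main results}
Our first theorem gives a negative answer to Question \ref{question}.

\begin{theorem}\label{main}
For every $d\ge4$ there exist lattices $\Lambda_1,\ldots,\Lambda_4\subseteq\R^d$ of volume $1$ such that $\Lambda_1^*+\cdots+\Lambda_4^*$ is direct and every integer-valued common tiling function $f$ satisfies
\begin{equation}\label{moment}
\int_{\R^d}|x|^2|f(x)|\,dx=\infty.
\end{equation}
In particular, these lattices have a measurable common fundamental domain, but no bounded one.
\end{theorem}

The proof keeps the line of frequencies that Lai removes. When the Cauchy kernel $1/z$ is averaged along a lattice vector and periodized, this line sums to a sawtooth function, which is linear modulo $1$. We align the lattices so that an integer combination of these sawtooth functions equals, modulo $1$ and up to a constant, a singular integral of $f(\cdot-u_0)-f$. Here $u_0$ can be arbitrarily small. If $f$ has a finite second moment, the singular integral is then small in measure. The linear function is equidistributed modulo $1$, and this is a contradiction.

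The same argument applies to rotated lattices. For $d>2$, let $R_\theta$ act on the first two coordinates of $\R^d$ and fix the others.

\begin{theorem}\label{rot}
Every integer-valued common tiling function of the following triples of lattices satisfies \eqref{moment}. In particular, none of them has a bounded measurable common fundamental domain.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Any three rotations of $\Z^2$ that have pairwise trivial intersections and whose sum is not direct.
\item The lattices $\Z^d$, $R_{\pi/6}\Z^d$, $R_{\pi/3}\Z^d$, for any $d\ge2$.
\item Three suitable rotations of any given lattice in $\R^2$.
\end{enumerate}
\end{theorem}

By \cite{GK}, the number three cannot be lowered. The theorem also excludes bounded measurable sets that tile with the three lattices at any higher level. Finally, such triples can be found near any given one.

\begin{corollary}\label{dense}
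For any $A_1,A_2,A_3\in\mathrm{SL}(2,\R)$ and $\varepsilon>0$ there exist $B_j\in\mathrm{SL}(2,\R)$ with $\|B_j-A_j\|\le\varepsilon$ such that the lattices $B_j\Z^2$ have pairwise trivial intersections and no bounded measurable common fundamental domain.
\end{corollary}

So Question \ref{question} also has a negative answer, already in the plane, if genericity is taken to mean pairwise trivial intersections, as in \cite{KW,Lai}. In all our examples the sum of the lattices has rank $d+2$. We do not treat families for which this sum is direct, nor the direct dual sum hypothesis in dimensions $2$ and $3$. We also do not claim that the exponent in \eqref{moment} is optimal.

\section{The Proof of Theorem \ref{main}}
We first prove a general obstruction to integer-valued tiling, Theorem \ref{obstruction}, and then construct lattices to which it applies.

We identify $\R^2$ with $\C$, and write $\langle p,q\rangle=\re(\bar pq)$ and $p\wedge q=\im(\bar pq)$. We put $e(t)=e^{2\pi it}$ and $\widehat F(\xi)=\int F(x)e(-\langle\xi,x\rangle)\,dx$. Fix a smooth radial function $\chi:\C\to[0,1]$ that equals $1$ for $|z|\le1$ and $0$ for $|z|\ge2$. The parameter $R$ always runs through $2,4,8,\ldots$, and
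\[
h_R(z)=\frac{\chi(z/R)}{z}.
\]

\subsection{Averages along a lattice vector}
The first lemma rests on the splitting of the dual lattice in \cite[Lemma 3.1]{Lai}. Its conclusion is a form of the classical quasi-periodicity of the Weierstrass $\sigma$-function.

\begin{lemma}\label{segment}
Let $L\subseteq\C$ be a lattice, let $\lambda\in L$, and define
\[
\Theta_R(p)=\sum_{\ell\in L}\lambda\int_0^1h_R(p+\ell+t\lambda)\,dt.
\]
Then $\Theta_R\to2\pi i\vartheta$ in $L^2(\C/L)$ as $R\to\infty$, where $\vartheta$ is real-valued and
\[
\vartheta(p)\equiv\frac{\lambda\wedge p}{\vol(L)}+\mathrm{const.}\pmod 1.
\]
\end{lemma}

\begin{proof}
We may assume $\lambda\neq0$. Write $A=\vol(L)$ and $\lambda=mv$, where $m\ge1$ and $v$ is a primitive vector of $L$. The Fourier coefficient of $\Theta_R$ at $\eta\in L^*$ is
\[
\frac{\lambda}{A}\,\widehat{h_R}(\eta)\int_0^1e(t\langle\eta,\lambda\rangle)\,dt.
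\]
Since $\langle\eta,\lambda\rangle\in\Z$, the integral vanishes unless $\langle\eta,v\rangle=0$. As $L^*=iL/A$ and $v$ is primitive, the remaining frequencies are $\eta_k=kiv/A$, $k\in\Z$.

The function $h_R$ is odd, so $\widehat{h_R}(0)=0$. Put $\psi=(\bar\partial\chi)/z\in C_c^\infty(\C)$. Taking Fourier transforms in the identity $\bar\partial h_R=\pi\delta_0+R^{-2}\psi(z/R)$ gives
\[
\widehat{h_R}(\eta)=\frac{1+\widehat\psi(R\eta)/\pi}{i\eta},\qquad\eta\ne0.
\]
Hence the coefficient at $\eta_k$, $k\ne0$, is $-(m/k)(1+\widehat\psi(R\eta_k)/\pi)$. By dominated convergence, these coefficients converge in $\ell^2$ to $-m/k$. With $s=(v\wedge p)/A$ we have $\langle\eta_k,p\rangle=ks$, and so
\[
\Theta_R(p)\longrightarrow-m\sum_{k\ne0}\frac{e(ks)}{k}=2\pi i\,m\Bigl(\{s\}-\frac12\Bigr)
\]
in $L^2(\C/L)$, where $\{s\}$ is the fractional part. Since $m\{s\}\equiv(\lambda\wedge p)/A$ modulo $1$, the lemma follows.
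\end{proof}

\subsection{An obstruction to integer-valued tiling}
We work with lattices that come from a single lattice in two more dimensions. This is the setting of cut-and-project sets, which is also used in \cite{GK}.

\begin{defn}
A \emph{planar system} consists of a real vector space $W$ of dimension $d+2$, a lattice $G\subseteq W$, a linear surjection $P:W\to\R^d$, and real-linear maps $\rho_1,\ldots,\rho_N:W\to\C$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the $\rho_j$ agree on $\ker P$ and map it bijectively onto $\C$;
\item each $L_j=\rho_j(G)$ is a lattice in $\C$.
\end{enumerate}
The lattices of the system are $\Lambda_j=P(G\cap\ker\rho_j)$, $1\le j\le N$.
\end{defn}

We use the coordinates $u=Py$ and $z=\rho_1y$ on $W$, and write $y=(u,z)$. By (a),
\[
\rho_j(u,z)=z+a_j(u)
\]
for some real-linear maps $a_j:\R^d\to\C$. The change of coordinates from $(u,z)$ to $(u,\rho_jy)$ preserves Lebesgue measure. By (b), in the new coordinates $G$ has a block triangular basis matrix whose diagonal blocks generate $\Lambda_j$ and $L_j$. Thus $\Lambda_j$ is indeed a lattice. After multiplying all the $\rho_j$ by one positive constant we may assume $\vol(G)=1$, and then
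\begin{equation}\label{volumes}
\vol(\Lambda_j)\vol(L_j)=1.
\end{equation}

Let $X=W/G$, with its Haar probability measure $\mu$. For $\Phi\in L^1(W)$ we write
\[
[\Phi](y)=\sum_{g\in G}\Phi(y+g),\qquad\text{so that}\quad\|[\Phi]\|_{L^1(X)}\le\|\Phi\|_{L^1(W)}.
\]
A function on $\R^d$ is regarded as a function on $W$ through the coordinate $u$. If $f$ tiles with $\Lambda_j$ at level $k_j$ and $\varphi\in L^1(\C)$, then summing first over the cosets of $G\cap\ker\rho_j$ gives
\begin{equation}\label{fibre}
[f\cdot(\varphi\circ\rho_j)](y)=k_j\sum_{\ell\in L_j}\varphi(\rho_jy+\ell)\quad\text{for almost every }y.
\end{equation}

\begin{lemma}\label{average}
Assume that $P(G)$ is dense in $\R^d$. If $F\in L^1(\R^d)$ and $\beta\in L^1(\C)$, then $[F(u)R^{-2}\beta(z/R)]$ converges in $L^1(X)$ to the constant $\int F\int\beta$.
\end{lemma}

\begin{proof}
The norm of this function is at most $\|F\|_1\|\beta\|_1$, so we may assume that $F$ and $\beta$ are Schwartz functions. Its Fourier coefficient at $(\xi,\eta)\in G^*$ is $\widehat F(\xi)\widehat\beta(R\eta)$. If $\eta=0$, then $\langle\xi,P(G)\rangle\subseteq\Z$, and hence $\xi=0$. So the coefficient at each nonzero frequency tends to $0$. The coefficients are dominated by a summable family independent of $R$, which proves the lemma.
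\end{proof}

For the rest of this subsection we assume that $P(G)$ is dense, and that there are complex numbers $c_j$ with
\begin{equation}\label{relation}
\sum_{j=1}^Nc_j\rho_j=0,\qquad n_j:=\re c_j\in\Z\quad(1\le j\le N),\qquad\sum_{j=1}^Nn_j\rho_j\ne0.
\end{equation}
In coordinates, this gives
\begin{equation}\label{relation2}
\sum c_j=0,\qquad\sum c_ja_j=0,\qquad\sum n_j=0,\qquad\sum n_ja_j\ne0.
\end{equation}
Implicit constants in $\lesssim$ and $O(\cdot)$ may depend on the system, on the $c_j$ and on $\chi$, but never on $R$.

Fix $C_0\ge1$ such that $r=r(u):=C_0(1+|u|)$ satisfies $|a_j(u)|\le r/10$ for all $j$ and $u$. Put $\|F\|_*=\int|F(u)|r(u)^2\,du$. Using the principal branch of the logarithm, define almost everywhere on $W$
\[
\Psi(u,z)=\sum_{j=1}^Nc_j\Log\Bigl(1+\frac{a_j(u)}z\Bigr),\qquad\Psi_R(u,z)=\chi(z/R)\Psi(u,z).
\]
Since $|\Log(1+a/z)|\le\pi+\bigl|\log|(z+a)/s|\bigr|+\bigl|\log|z/s|\bigr|$ for every $s>0$, we have
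\begin{equation}\label{near}
\int_{|z|\le2s}|\Psi(u,z)|\,dz\lesssim s^2\quad\text{whenever }s\ge r(u).
\end{equation}
By \eqref{relation2}, the term of order $1/z$ in the expansion of $\Psi$ vanishes. Put $Q(u)=-\frac12\sum c_ja_j(u)^2$, so that $|Q(u)|\lesssim r^2$. If $|z|\ge2\max_j|a_j(u)|$, then
\begin{equation}\label{far}
|\Psi(u,z)|\lesssim\frac{r^2}{|z|^2},\qquad\Bigl|\Psi(u,z)-\frac{Q(u)}{z^2}\Bigr|\lesssim\frac{r^3}{|z|^3}.
\end{equation}
By \eqref{near} with $s=\max(r,R)$, we have $F\Psi_R\in L^1(W)$ whenever $\|F\|_*<\infty$. The next lemma bounds its periodization uniformly in $R$. The passage from $\C$ to $X$ in the proof is Calder\'on's transference argument \cite{Cal}.

\begin{lemma}\label{weak}
If $\|F\|_*<\infty$, then for all $R$ and all $t>0$,
\[
\mu\{|[F\Psi_R]|>t\}\lesssim\|F\|_*/t.
\]
\end{lemma}

\begin{proof}
Let $K_R(z)=(\chi(z/R)-\chi(z))/z^2$. For $R=2^m$ we have $K_R(z)=\sum_{k=0}^{m-1}4^{-k}K_2(2^{-k}z)$, and $K_2\in C_c^\infty(\C)$ has integral zero. It follows that
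\begin{equation}\label{CZ}
|\widehat{K_R}|\lesssim1,\qquad|\nabla K_R(z)|\lesssim|z|^{-3}.
\end{equation}
By the Calder\'on--Zygmund theorem \cite[Chapter II, \S2]{Ste}, these two bounds imply $|\{|K_R*b|>t\}|\lesssim\|b\|_1/t$ for every $b\in L^1(\C)$.

For $H\in L^1(X)$, put $(K_R*H)(y)=\int K_R(\zeta)H(y-(0,\zeta))\,d\zeta$. For $y\in X$, let $H_y(z)=H(y+(0,z))\mathbf 1_{\{|z|\le3R\}}$. Then $(K_R*H)(y+(0,z))=(K_R*H_y)(z)$ for $|z|\le R$. Applying the planar inequality to $H_y$ and integrating over $y$, we obtain
\begin{equation}\label{transfer}
\mu\{|K_R*H|>t\}\lesssim\frac1{R^2t}\int_X\|H_y\|_1\,d\mu(y)\lesssim\frac{\|H\|_{L^1(X)}}t.
\end{equation}

Now let $b_r=(\pi r^2)^{-1}\mathbf 1_{\{|z|\le r\}}$. We claim that, with $r=r(u)$,
\begin{equation}\label{approx}
\int_\C|\Psi_R(u,z)-Q(u)(K_R*b_r)(z)|\,dz\lesssim r^2.
\end{equation}
On the disc $|z|\le2r$ this follows from \eqref{near} and from
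\[
\int_{|z|\le2r}|K_R*b_r|\lesssim r\|K_R*b_r\|_2\lesssim r\|b_r\|_2\lesssim1.
\]
For $|z|>2r$ we have $\chi(z)=0$, so \eqref{far} gives $|\Psi_R-QK_R|\lesssim r^3/|z|^3$, while \eqref{CZ} gives $|K_R*b_r-K_R|\lesssim r/|z|^3$. Integrating these bounds proves \eqref{approx}.

Put $H=[F(u)Q(u)b_{r(u)}(z)]$. Then $\|H\|_{L^1(X)}\lesssim\|F\|_*$, and by \eqref{approx},
\[
\bigl\|[F\Psi_R]-K_R*H\bigr\|_{L^1(X)}\lesssim\|F\|_*.
\]
The lemma follows from \eqref{transfer} and Chebyshev's inequality.
\end{proof}

We next compare increments of $\Psi_R$ with the averages of Lemma \ref{segment}. Fix $g=(u_0,z_0)\in G$, put $\lambda_j=\rho_jg\in L_j$, and define
\begin{equation}\label{Delta}
\begin{aligned}
\Phi_R(y)&=\sum_{j=1}^Nc_j\lambda_j\int_0^1h_R(\rho_jy+t\lambda_j)\,dt,\\
\Delta_R(y)&=\Phi_R(y)-\Psi_R(y+g)+\Psi_R(y).
\end{aligned}
\end{equation}

\begin{lemma}\label{compare}
If $f$ is integer-valued and $\|f\|_*<\infty$, then $\exp(i\im[f\Delta_R])$ converges in $L^1(X)$ to a constant of modulus $1$.
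\end{lemma}

\begin{proof}
In this proof the implicit constants may also depend on $g$. We take $R$ so large that $|z_0|$, $|\lambda_j|$ and $|a_j(u_0)|$ are all at most $R/10$. Let
\[
M_R(u,z)=\frac1{Rz}\sum_{j=1}^Nc_j\lambda_j\bigl\langle\nabla\chi(z/R),\,a_j(u+u_0/2)\bigr\rangle.
\]
This function vanishes unless $R\le|z|\le2R$. It is a sum of two terms of the form $\alpha(u)R^{-2}\beta(z/R)$, where $\alpha$ is affine, $\beta\in C_c^\infty(\C)$, and neither depends on $R$. By Lemma \ref{average}, $[fM_R]$ converges in $L^1(X)$ to a constant. We now divide $W$ into three regions.

\textbf{Case 1}: $r(u)\le R$ and $|z|\le R/2$. Call this region $\Omega_R$.

Here $M_R=0$, and all the cutoffs in \eqref{Delta} equal $1$. For almost every $y$ we therefore have $\Delta_R(y)=\sum c_jl_j$, where
\[
l_j=\int_0^1\frac{\lambda_j\,dt}{\rho_jy+t\lambda_j}-\Log\frac{\rho_j(y+g)}{z+z_0}+\Log\frac{\rho_jy}{z}.
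\]
Each $l_j$ is a logarithm of $(z+z_0)/z$, so $l_j-l_1\in2\pi i\Z$. Since $\sum c_j=0$ and $\re c_j\in\Z$,
\begin{equation}\label{integer}
\im\Delta_R(y)=\im\sum c_j(l_j-l_1)\in2\pi\Z\quad\text{for almost every }y\in\Omega_R.
\end{equation}

\textbf{Case 2}: $r(u)\le R$ and $|z|>R/2$.

Write $y_t=y+tg=(u_t,z_t)$ for $0\le t\le1$. Then $|a_j(u_t)|\le R/5$ and $|z_t|\ge2R/5$. Hence $\Psi$ is smooth near $y_t$, and since $\sum c_j=0$,
\[
\frac d{dt}\Psi(y_t)=\sum_jc_j\frac{\lambda_j}{\rho_jy_t}.
\]
Consequently,
\[
\Delta_R(y)=\int_0^1\Bigl(\sum_jc_j\lambda_j\frac{\chi(\rho_jy_t/R)-\chi(z_t/R)}{\rho_jy_t}-\Psi(y_t)\frac d{dt}\chi(z_t/R)\Bigr)dt.
\]
This vanishes for $|z|>3R$. For $R/2<|z|\le3R$, the last term of the integrand is $O(r^2/R^3)$ by \eqref{far}. Moreover $|\rho_jy_t|\ge R/5$, and
\begin{gather*}
\chi(\rho_jy_t/R)-\chi(z_t/R)=R^{-1}\langle\nabla\chi(z/R),a_j(u_t)\rangle+O(r^2/R^2),\\
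\frac1{\rho_jy_t}=\frac1z+O(r/R^2).
\end{gather*}
As $r\le R$, it follows that $\Delta_R=M_R+O(r^2/R^3)$ for $R/2<|z|\le 3R$. Thus
\begin{equation}\label{case2}
\int_{|z|>R/2}|\Delta_R-M_R|\,dz\lesssim r^2/R.
\end{equation}

\textbf{Case 3}: $r(u)>R$.

We have $\int|\Phi_R|\,dz\lesssim\|h_R\|_1\lesssim R$ and $\int|M_R|\,dz\lesssim r$. The two terms involving $\Psi_R$ are bounded by \eqref{near} with $s=\max(r(u),r(u+u_0))$, which satisfies $R<s\lesssim r$. Hence
\begin{equation}\label{case3}
\int_\C|\Delta_R-M_R|\,dz\lesssim r^2.
\end{equation}

Combining \eqref{case2} and \eqref{case3}, we obtain
\[
\bigl\|[f\Delta_R]-[f\mathbf 1_{\Omega_R}\Delta_R]-[fM_R]\bigr\|_{L^1(X)}\lesssim\frac{\|f\|_*}R+\int_{r(u)>R}|f|r^2\,du\longrightarrow0.
\]
Since $f$ is integer-valued, \eqref{integer} shows that $\im[f\mathbf 1_{\Omega_R}\Delta_R]\in2\pi\Z$ almost everywhere. As $[fM_R]$ converges to a constant, the proof is complete.
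\end{proof}

\begin{theorem}\label{obstruction}
Suppose that a planar system satisfies \eqref{relation} and that $P(G)$ is dense in $\R^d$. Then every integer-valued common tiling function of its lattices satisfies \eqref{moment}.
\end{theorem}

\begin{proof}
Suppose that $f$ is such a function with $\|f\|_*<\infty$, and let $D=\int f\ne0$. By \eqref{volumes}, $f$ tiles with $\Lambda_j$ at level $k_j=D\vol(L_j)$. This level is an integer because $f$ is integer-valued.

Translation is continuous in the norm $\|\cdot\|_*$. So, by Lemma \ref{weak}, for every sufficiently small $u_0\in\R^d$ the function $F=f(\cdot-u_0)-f$ satisfies $\mu\{|[F\Psi_R]|>1/4\}\le1/8$ for all $R$. This implies
\begin{equation}\label{nearone}
\Bigl|\int_X\exp(i\im[F\Psi_R])\,d\mu-1\Bigr|\le\frac12\quad\text{for all }R.
\end{equation}
Since $P(G)$ is dense and $\sum n_ja_j\ne0$, we can choose $g=(u_0,z_0)\in G$ such that \eqref{nearone} holds and $\sum n_ja_j(u_0)\ne0$. We use this $g$ in \eqref{Delta}. Shifting the summation by $g$ gives
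\begin{equation}\label{identity}
[F\Psi_R]=[f\Phi_R]-[f\Delta_R].
\end{equation}

The map $X\to\C/L_j$ induced by $\rho_j$ preserves Haar measure. By \eqref{fibre} and Lemma \ref{segment}, applied to $L_j$ and $\lambda_j$,
\[
\im[f\Phi_R](y)\longrightarrow\im\sum_j2\pi i\,c_jk_j\vartheta_j(\rho_jy)=2\pi\sum_jn_jk_j\vartheta_j(\rho_jy)
\]
in $L^2(X)$. The numbers $n_jk_j$ are integers. Hence the last sum is congruent modulo $1$ to a constant plus the linear function
\[
\sigma(y)=\sum_jn_jk_j\frac{\lambda_j\wedge\rho_jy}{\vol(L_j)}=D\sum_jn_j\,\lambda_j\wedge\rho_jy.
\]
The first expression shows that $\sigma(G)\subseteq\Z$. Since $\lambda_j=z_0+a_j(u_0)$ and $\sum n_j=0$, the second gives
\[
\sigma(0,z)=D\Bigl(\sum_jn_ja_j(u_0)\Bigr)\wedge z,
\]
which is not identically zero. Thus $e(\sigma)$ is a nontrivial character of $X$.

By \eqref{identity} and Lemma \ref{compare}, $\exp(i\im[F\Psi_R])$ converges in $L^1(X)$ to a constant multiple of $e(\sigma)$. Its integral therefore tends to $0$, contradicting \eqref{nearone}.
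\end{proof}

\subsection{Lattices associated with a polygon}
Our planar systems come from closed polygons in $\C$.

\begin{lemma}\label{polygon}
Let $\Gamma\subseteq\C$ be a lattice. Let $\kappa=(\kappa_1,\ldots,\kappa_N)$ have nonzero complex entries, with $\sum\kappa_j=0$ and $\kappa_1/\kappa_2\notin\R$. Put
\[
W=\Bigl\{w\in\C^N:\sum w_j=0\Bigr\},\qquad G=W\cap\Gamma^N,\qquad\rho_jw=w_j/\kappa_j,
\]
and let $P:W\to\R^{2N-4}$ be a linear surjection with kernel $\C\kappa$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item these data form a planar system, and $\vol(\Lambda_j)/|\kappa_j|^2$ is independent of $j$;
\item $\sum\nu_j\rho_j\ne0$ for every nonzero $\nu\in\R^N$;
\item if $c\ne0$ and $\re(c\kappa_j)\in\Z$ for all $j$, then $c_j=c\kappa_j$ satisfy \eqref{relation}.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\rho_j(z\kappa)=z$ and $L_j=\kappa_j^{-1}\Gamma$, so (i) follows from \eqref{volumes}. For $\nu\in\C^N$, the map $\sum\nu_j\rho_j$ vanishes on $W$ exactly when $\nu\in\C\kappa$. This gives (ii), since $\kappa_1/\kappa_2\notin\R$. It also gives $\sum c\kappa_j\rho_j=0$. The numbers $\re(c\kappa_1)$ and $\re(c\kappa_2)$ are not both zero, so (iii) follows from (ii).
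\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to find, in each dimension $d\ge4$, a planar system with $N=4$ that satisfies \eqref{relation}, whose lattices have volumes in the ratio $1:1:2:2$, and for which $\Lambda_1^*+\cdots+\Lambda_4^*$ is direct.

Indeed, $\Lambda_1^*\cap\Lambda_2^*=\{0\}$ then shows that $\Lambda_1+\Lambda_2$, and hence $P(G)$, is dense. So Theorem \ref{obstruction} applies. Replace $\Lambda_1$ and $\Lambda_2$ by sublattices of index $2$, so that the four volumes become equal. The new duals lie in $\frac12\Lambda_j^*$, so their sum is still direct. A common tiling function of the new lattices is also one of the old lattices. A dilation makes the volumes equal to $1$, and a measurable common fundamental domain exists by \cite[Theorem 2]{Kol97}.

\textbf{Case 1}: $d=4$.

Apply Lemma \ref{polygon} with
\[
\Gamma=\Z+i\sqrt2\,\Z,\qquad\kappa=(1+i,\ 1-i,\ -1+i\sqrt3,\ -1-i\sqrt3),\qquad c=1.
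\]
Then \eqref{relation} holds, and the volumes are proportional to $|\kappa_j|^2=2,2,4,4$. It remains to show that the sum of the duals is direct.

Let $\F=\Q(i\sqrt2)$ and $\K=\Q(i,\sqrt2,\sqrt3)$. Then $1,i,\sqrt3,i\sqrt3$ is a basis of $\K$ over $\F$. The $\F$-span of $\kappa_1,\ldots,\kappa_4$ is
\[
U=\F+\F i+\F i\sqrt3,
\]
which has dimension $3$. Hence the only $\F$-linear relations among the $\kappa_k$ are the multiples of $\sum\kappa_k=0$.

Every real-linear functional on $W$ has the form $w\mapsto\re\sum\xi_kw_k$, where $\xi\in\C^4$ is unique modulo $\C(1,1,1,1)$. It factors through $P$ if and only if
\begin{equation}\label{perp}
\sum_k\xi_k\kappa_k=0.
\end{equation}
Suppose that it corresponds to an element of $\Lambda_j^*$. For distinct $k,l\ne j$ and $\gamma\in\Gamma$, evaluate it on the vector with $w_k=\gamma$, $w_l=-\gamma$ and the other entries zero. This gives $\re((\xi_k-\xi_l)\gamma)\in\Z$ for all $\gamma\in\Gamma$, and hence $\xi_k-\xi_l\in\F$. So we may choose the representative $\xi$ with $\xi_k\in\F$ for all $k\ne j$. By \eqref{perp}, we then have $\xi_j\kappa_j\in U$.

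Take elements of $\Lambda_1^*,\ldots,\Lambda_4^*$ with sum zero, and represent them in this way by $\xi^{(1)},\ldots,\xi^{(4)}$. Then $\sum_j\xi^{(j)}=(t,t,t,t)$ for some $t\in\C$. The $k$-th coordinate gives $t-\xi_k^{(k)}\in\F$, so $t\kappa_k\in U$ for every $k$. Thus $tU\subseteq U$. Since $1\in U$, we have $t\in U\subseteq\K$, and $U$ is a vector space over the field $\F(t)$. The degree $[\F(t):\F]$ therefore divides both $3$ and $4$, so $t\in\F$.

It follows that each $\xi^{(j)}$ lies in $\F^4$. By \eqref{perp} it is a multiple of $(1,1,1,1)$, and so it represents the zero functional. Hence the sum is direct.

\textbf{Case 2}: $d>4$.

We lift the system of Case 1 by a generic shear, as in \cite[Lemma 2.6]{Lai}. To preserve \eqref{relation}, the shears of the four lattices must all come from one map. Let $n=d-4$, let $S:W\to\R^n$ be linear, and set
\[
\widetilde W=W\times\R^n,\quad\widetilde G=G\times\Z^n,\quad\widetilde P(w,x)=(Pw,Sw+x),\quad\widetilde\rho_j(w,x)=\rho_jw.
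\]
Since $\ker\widetilde P=\{(w,-Sw):w\in\C\kappa\}$, this is a planar system. It satisfies \eqref{relation} with the same $c_j$.

Write $\Lambda_j=B_j\Z^4$, and let $s_j:\R^4\to\ker\rho_j$ be the inverse of the restriction of $P$. The lattices of the new system and their duals are
\[
\widetilde\Lambda_j=\begin{pmatrix}B_j&0\\Ss_jB_j&I_n\end{pmatrix}\Z^d,\qquad
\widetilde\Lambda_j^*=\begin{pmatrix}B_j^{-T}&-(Ss_j)^T\\0&I_n\end{pmatrix}\Z^d.
\]
In particular, the volumes are unchanged. A relation among the new duals is given by $\xi_j\in\Lambda_j^*$ and $m_j\in\Z^n$ with
\begin{equation}\label{lifted}
\sum_jm_j=0,\qquad\sum_j(Ss_j)^Tm_j=\sum_j\xi_j.
\end{equation}
If all the $m_j$ vanish, then so do all the $\xi_j$, by Case 1.

Now fix $m_1,\ldots,m_4$ with sum zero, not all zero. Choose $l$ such that their $l$-th coordinates $\nu_1,\ldots,\nu_4$ are not all zero. Since $s_jPw=w-(\rho_jw)\kappa$ and $\sum\nu_j=0$, we have
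\[
\sum_j\nu_js_jPw=-\Bigl(\sum_j\nu_j\rho_jw\Bigr)\kappa.
\]
By Lemma \ref{polygon}(ii), it follows that $\sum\nu_js_j\ne0$. Testing on maps $S$ whose only nonzero coordinate is the $l$-th, we see that the linear map $S\mapsto\sum(Ss_j)^Tm_j$ is not zero. So for each choice of the $\xi_j$, the maps $S$ satisfying \eqref{lifted} form a null set. There are only countably many choices of the $m_j$ and $\xi_j$. Hence $\widetilde\Lambda_1^*+\cdots+\widetilde\Lambda_4^*$ is direct for almost every $S$, which completes the proof.
\end{proof}

\section{The Proof of Theorem \ref{rot}}
In the plane we apply Lemma \ref{polygon} to a triangle.

\begin{lemma}\label{triangle}
Let $\Gamma\subseteq\C$ be a lattice, and let $\kappa_1,\kappa_2,\kappa_3$ be nonzero complex numbers with sum zero. Assume that
\[
\kappa_1/\kappa_2\notin\R,\qquad|\kappa_1/\kappa_2|^2\in\Q,\qquad\kappa_1\Gamma\cap\kappa_2\Gamma=\{0\}.
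\]
Then every integer-valued common tiling function of $\kappa_1\Gamma,\kappa_2\Gamma,\kappa_3\Gamma$ satisfies \eqref{moment}.
\end{lemma}

\begin{proof}
In Lemma \ref{polygon}, take $N=3$ and $Pw=\kappa_1w_2-\kappa_2w_1$. The vectors $(0,\gamma,-\gamma)$, $(\gamma,0,-\gamma)$ and $(\gamma,-\gamma,0)$ are sent to $\kappa_1\gamma$, $-\kappa_2\gamma$ and $\kappa_3\gamma$. Hence $\Lambda_j=\kappa_j\Gamma$.

Since $\kappa_1/\kappa_2\notin\R$, there is a $c$ with $\re(c\kappa_1)=1$ and $\re(c\kappa_2)=-1$. Then $\re(c\kappa_3)=0$, so \eqref{relation} holds. Finally, $\Lambda_j^*=i\Lambda_j/\vol(\Lambda_j)$, and $\vol(\Lambda_1)/\vol(\Lambda_2)$ is rational. So $\Lambda_1\cap\Lambda_2=\{0\}$ implies $\Lambda_1^*\cap\Lambda_2^*=\{0\}$, and $P(G)$ is dense. Theorem \ref{obstruction} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rot}]
We take the three parts in order.

\textbf{Step 1}: Proof of (i).

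Write the lattices as $\alpha_j\Z[i]$, with $|\alpha_j|=1$. Their pairwise intersections are trivial exactly when $\alpha_j/\alpha_k\notin\Q(i)$ for $j\ne k$. Since their sum is not direct, there is a nontrivial relation $\sum q_j\alpha_j=0$ with $q_j\in\Z[i]$, and no $q_j$ can vanish. Put
\[
\kappa_j=\frac{q_j\alpha_j}{q_1q_2q_3}.
\]
Then $\sum\kappa_j=0$, $|\kappa_j|^2\in\Q$ and $\kappa_j\Z[i]\supseteq\alpha_j\Z[i]$.

The ratio $t=\kappa_2/\kappa_1$ is not in $\Q(i)$, so $\kappa_1\Z[i]\cap\kappa_2\Z[i]=\{0\}$. If $t$ were real, then $t^2$ and $(1+t)^2=|\kappa_3/\kappa_1|^2$ would both be rational. This would make $t$ rational, which it is not. So Lemma \ref{triangle} applies with $\Gamma=\Z[i]$. A common tiling function of the lattices $\alpha_j\Z[i]$ also tiles with the larger lattices $\kappa_j\Z[i]$, and (i) follows.

\textbf{Step 2}: Proof of (ii).

For $d=2$ this is a case of (i), because $e^{i\pi/6},e^{i\pi/3}\notin\Q(i)$ and
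\[
1+ie^{i\pi/6}-e^{i\pi/3}=0.
\]
For $d>2$, suppose that $f$ is an integer-valued common tiling function with a finite second moment. For $x\in\R^2$ and $t\in[0,1)^{d-2}$, put
\[
f_t(x)=\sum_{k\in\Z^{d-2}}f(x,t+k).
\]
By Fubini's theorem, for almost every $t$ the function $f_t$ is integrable and integer-valued, has a finite second moment, and tiles with $\Z^2$, $R_{\pi/6}\Z^2$ and $R_{\pi/3}\Z^2$ at level $\int f\ne0$. This contradicts the case $d=2$.

\textbf{Step 3}: Proof of (iii).

After a rotation and a dilation, the given lattice is $\Gamma=\Z+\tau\Z$ with $\tau\notin\R$. If $\alpha\notin\R$ and $\Gamma\cap\alpha\Gamma\ne\{0\}$, then solving the resulting linear equation for $\tau$ shows that $\tau\in\Q(\alpha)$. Let $\omega=e^{2\pi i/3}$.

If $\tau\notin\Q(\omega)$, then Lemma \ref{triangle} applies with $\kappa=(1,\omega,\omega^2)$, and the required rotations are $\Gamma$, $\omega\Gamma$ and $\omega^2\Gamma$. If $\tau\in\Q(\omega)$, then $\tau\notin\Q(i)$, and the lemma applies with $\kappa=\frac1{60}(3,\,4i,\,-3-4i)$. The lattices $\kappa_j\Gamma$ then contain the rotations $\Gamma$, $i\Gamma$ and $\frac{3+4i}5\Gamma$, respectively. This proves (iii).
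\end{proof}

\begin{proof}[Proof of Corollary \ref{dense}]
Let $\theta_j=(j-1)\pi/6$. Since $\mathrm{SL}(2,\Q)$ is dense in $\mathrm{SL}(2,\R)$, we can choose $C_j\in\mathrm{SL}(2,\Q)$ such that $B_j=R_{\theta_j}C_j$ is within $\varepsilon$ of $A_j$. If $q$ is a common denominator of the entries of the $C_j$, then $B_j\Z^2\subseteq q^{-1}R_{\theta_j}\Z^2$. So the pairwise intersections are trivial. If $E$ were a bounded measurable common fundamental domain of the $B_j\Z^2$, then $\mathbf 1_{qE}$ would tile with each $R_{\theta_j}\Z^2$, contrary to Theorem \ref{rot}(ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beck} J. Beck, On a lattice point problem of H. Steinhaus, Studia Sci. Math. Hungar. 24 (1989) 263--268.

\bibitem{Cal} A. P. Calder\'on, Ergodic theory and translation-invariant operators, Proc. Nat. Acad. Sci. U.S.A. 59 (1968) 349--353.

\bibitem{Cro} H. T. Croft, Three lattice-point problems of Steinhaus, Quart. J. Math. Oxford Ser. (2) 33 (1982) 71--83.

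\bibitem{GK} S. Grepstad and M. N. Kolountzakis, Bounded common fundamental domains for two lattices, arXiv:2507.00604.

\bibitem{HW} D. Han and Y. Wang, Lattice tiling and the Weyl--Heisenberg frames, Geom. Funct. Anal. 11 (2001) 742--758.

\bibitem{JM} S. Jackson and R. D. Mauldin, On a lattice problem of H. Steinhaus, J. Amer. Math. Soc. 15 (2002) 817--856.

\bibitem{Kol97} M. N. Kolountzakis, Multi-lattice tiles, Internat. Math. Res. Notices 1997 (19) (1997) 937--952.

\bibitem{Kol22} M. N. Kolountzakis, Simultaneous tiling, arXiv:2208.02603.

\bibitem{KW} M. N. Kolountzakis and T. Wolff, On the Steinhaus tiling problem, Mathematika 46 (1999) 253--280.

\bibitem{Lai} K. Lai, Common tiling functions with small support, arXiv:2608.24879.

\bibitem{LS} M. Loukaki and E. Spyridakis, Three subgroup common transversal in abelian groups, arXiv:2606.14319.

\bibitem{Sie} W. Sierpi\'nski, Sur un probl\`eme de H. Steinhaus concernant les ensembles de points sur le plan, Fund. Math. 46 (1958) 191--194.

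\bibitem{Spy} E. Spyridakis, Bounded and measurable common fundamental domains for two lattices, arXiv:2602.23480.

\bibitem{Ste} E. M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton University Press, Princeton, 1970.

\end{thebibliography}
\end{document}
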